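\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}{\setminus}
\newcommand{\lin}{\overline}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\capa}{cap}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Multi-point estimates and natural length for SLE\\ under arbitrary exterior conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
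\maketitle

\begin{abstract}
We prove that for every $\kappa\in(0,8)$ the sharp one-point estimate for chordal $SLE_\kappa$ in a disc remains true after conditioning on the whole trace outside the disc. Thus each factor in the multi-point estimate of Rezaei and Zhan bounds a conditional probability, with a constant independent of the number of points. For $\kappa<4$ the corresponding lower bound is false. We also obtain the optimal exponential integrability of the natural length in a disc, uniformly in the trace outside it.
\end{abstract}

\section{Introduction}

Chordal Schramm--Loewner evolution ($SLE_\kappa$) \cite{Sch} is a random curve $\gamma$ from $0$ to $\infty$ in the closed upper half plane $\lin\HH$. It arises as the scaling limit of interfaces in critical planar models. We fix $\kappa\in(0,8)$ and set
\[ d=1+\frac\kappa8,\qquad \alpha=\frac8\kappa-1 .\]
The curve has dimension $d$ \cite{Bf}, and its $d$-dimensional Minkowski content exists \cite{LR}. The content $\Cont_d(\gamma\cap D)$ is the natural length of $\gamma$ in $D$. Its moments are governed by the probability that $\gamma$ passes near several points.

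For $y\ge0$ let $P_y(x)=y^{\alpha-(2-d)}x^{2-d}$ if $x\le y$, and $P_y(x)=x^\alpha$ if $x\ge y$. Then
\begin{equation}\label{compare}
(r/R)^\alpha\le P_y(r)/P_y(R)\le (r/R)^{2-d},\qquad 0<r\le R .
\end{equation}
Rezaei and Zhan \cite[Theorem 1.1]{RZ1} proved that for distinct points $z_0=0,z_1,\dots,z_n\in\lin\HH$, with $y_k=\Imm z_k$ and $l_k=\min_{j<k}|z_k-z_j|$,
\begin{equation}\label{RZ}
\PP[\dist(\gamma,z_k)\le r_k,\ 1\le k\le n]\le C_n\prod_{k=1}^n\frac{P_{y_k}(r_k\wedge l_k)}{P_{y_k}(l_k)} .
\end{equation}
They deduced that the natural length in a bounded set has all moments. In \cite{RZ2} they proved the reverse of \eqref{RZ} for small radii, again with a constant depending on $n$. They also proved there the existence, for points in $\HH$, of the Green's function
\[ G(z_1,\dots,z_n)=\lim_{r_1,\dots,r_n\to0}\ \prod_{k}r_k^{d-2}\ \PP[\dist(\gamma,z_k)\le r_k,\ 1\le k\le n].\]
Radial and whole-plane versions of \eqref{RZ} are in \cite{MZ}. Recently Zhan \cite{Zexp} showed that $\Cont_d(\gamma\cap D)^{2/(2-d)}$ has an exponential moment for bounded $D$, and that this power is optimal.

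These results average over the behavior of the curve away from the place of interest. The Markov property lets one condition on an initial piece of $\gamma$. It does not let one condition on a spatial event, such as visits to $n-1$ other points, which may be extremely unlikely and may involve any number of separate pieces of the curve. We show that the estimates survive every such conditioning.

Below, $C$ and $c$ are positive constants that depend only on $\kappa$ and may change from line to line. We write $B(z,R)$ for an open disc, and $\gamma$ also denotes the trace, as a closed set. Our main result is the following.

\begin{Theorem}\label{main1}
Let $z\in\lin\HH$, $y=\Imm z$ and $0<r\le R\le|z|$. Then almost surely
\[ \PP\big[\dist(\gamma,z)\le r\ \big|\ \gamma\sem B(z,R)\big]\le C\,\frac{P_y(r)}{P_y(R)} .\]
\end{Theorem}

The second theorem is the resulting improvement of \eqref{RZ}.

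\begin{Theorem}\label{main2}
Let $F\subset\lin\HH$ be closed with $0\in F$. Let $z_1,\dots,z_n\in\lin\HH\sem F$ be distinct, and $r_1,\dots,r_n>0$. Put $y_k=\Imm z_k$, $l_k=\dist(z_k,F\cup\{z_1,\dots,z_{k-1}\})$, and
\[ V_k=\{\dist(\gamma,z_k)\le r_k\},\qquad p_k=\frac{P_{y_k}(r_k\wedge l_k)}{P_{y_k}(l_k)} .\]
\begin{enumerate}
\item[(i)] If $r_j\le|z_j-z_n|/2$ for all $j<n$, then almost surely
\[ \PP[V_1\cap\dots\cap V_n\mid\gamma\cap F]\le C\,p_n\,\PP[V_1\cap\dots\cap V_{n-1}\mid\gamma\cap F].\]
\item[(ii)] For all radii, almost surely $\PP[V_1\cap\dots\cap V_n\mid\gamma\cap F]\le C^n p_1\cdots p_n$.
\item[(iii)] If $\kappa<4$ and $F=\{0\}$, the reverse of the inequality in (i) does not hold with any positive constant independent of $n$.
\end{enumerate}
\end{Theorem}

The third theorem concerns natural length.

\begin{Theorem}\label{main3}
For every disc $B$ of radius $R$ and every $n\ge1$, almost surely
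\[ \EE[\Cont_d(\gamma\cap B)^n\mid\gamma\sem B]\le (CR^d)^n\,(n!)^{1-d/2}.\]
Consequently $\EE\big[\exp\{c\,(R^{-d}\Cont_d(\gamma\cap B))^{2/(2-d)}\}\mid\gamma\sem B\big]\le C$.
\end{Theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item The right-hand side in Theorem \ref{main1} is sharp. Take $R=|z|$ and use the lower bound of \cite{RZ2}.

\item Theorem \ref{main2}(i) gives
\[ \frac{G(z_1,\dots,z_n)}{G(z_1,\dots,z_{n-1})}\le C\,\frac{y_n^{\alpha-(2-d)}}{P_{y_n}(l_n)} \]
with one constant for all $n$. Even two-sided bounds for $G$ with constants $C^{\pm n}$ would control this ratio only up to a factor exponential in $n$.

\item For disjoint discs $B(z_i,R_i)$ not containing $0$, Theorem \ref{main1} shows that the events $\{\dist(\gamma,z_i)\le r_i\}$ are stochastically dominated by independent events of probabilities $1\wedge CP_{y_i}(r_i)/P_{y_i}(R_i)$.

\item Taking expectations in Theorem \ref{main3} gives the chordal bound of \cite{Zexp}, so the power $2/(2-d)$ cannot be raised.

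\item We do not know whether Theorem \ref{main2}(iii) extends to $4\le\kappa<8$.
\end{enumerate}

The main step is to show that no exterior configuration can force many strands through an annulus. The conditioning does not record the order in which the exterior pieces are traversed, and the proof changes this order by relinking three strands. Relinking by resampling has been used for loop ensembles in \cite{MSW,AMY}. Moving strands into position one at a time is an idea from the study of multiple $SLE$; see \cite{BPW}. Here the outcome has to be a single curve, and the cost has to be uniform in the number of exterior pieces. Crossing estimates without conditioning can be found in \cite{KS,Wer}.

Section 2 sets up resampling and proves two general estimates. Section 3 contains the relinking argument and the crossing bound. The three theorems are proved in Section 4.

\section{Preliminaries}

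\subsection{Definition of $SLE$ and resampling}

The curve $\gamma$ generates the Loewner chain $\partial_tg_t=2/(g_t-U_t)$, $g_0(z)=z$, where $U/\sqrt\kappa$ is a standard Brownian motion. Its conformal image in a simply connected domain $D$, from a prime end $a$ to a prime end $b$, is $SLE$ in $(D;a,b)$. Besides the domain Markov property, we use the following facts.
\begin{itemize}
\item $\gamma$ is continuous and transient, and is in $\HH$ at a dense set of times. For $\kappa\le4$ it is simple and meets $\R$ only at $0$ \cite{RS}.
\item There is $a_0=a_0(\kappa)\in(0,1]$ such that $\gamma$ is $a_0$-H\"older on bounded time intervals \cite{JL}.
\item On a bounded time interval, the support of its law is the closure of the set of simple curves \cite{TY}. It has no triple points \cite[Section 5]{MW}.
\item The reversal of $SLE$ in $(D;a,b)$ is $SLE$ in $(D;b,a)$ \cite{Zrev,MS}.
\end{itemize}
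Curves are considered modulo reparametrization.

Let $\sigma$ be a stopping time. Given $\gamma[0,\sigma]$, let $\tau$ be a stopping time for the reversal of $\gamma[\sigma,\infty)$. We call $\sigma,\tau$ \emph{marks}. On $\{\sigma<\tau\}$ we call $\gamma[\sigma,\tau]$ the \emph{segment} and $\omega=(\gamma[0,\sigma],\gamma[\tau,\infty))$ the \emph{frame}. By the Markov property and reversibility, given $\omega$ the segment is an $SLE$ in a simply connected component $\Omega$ of $\HH\sem\omega$. It runs between two prime ends, called the \emph{tips}.

Let $\cA,\cA'$ be events, with $\sigma<\tau$ on $\cA$. Integrating over $\omega$ gives the following rule:
\begin{equation}\label{resample}
\text{if }\ \PP[\cA|\omega]\le p\ \text{ and }\ \PP[\cA'|\omega]\ge q\ \text{ for all frames of curves in $\cA$, then }\ \PP[\cA]\le\frac pq\,\PP[\cA'].
\end{equation}
When $p=1$ we say that the segment is changed \emph{at cost} $1/q$. Costs of successive changes multiply. We use only countably many marks, and discard null sets without comment. The sets of frames and of outcomes that occur are analytic, hence measurable for the completed laws.

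\subsection{Crosscuts}

A \emph{path} in $(D;a,b)$ is a curve from $a$ to $b$ in the open set $D$. Suppose a tip is the first or last visit of the curve to a line segment or circle, and is not otherwise visited by the frame. Then it is not a cut point of $\omega\cup\R\cup\{\infty\}$, so it carries a single prime end, which is accessible from the unvisited side.

Since $\gamma$ is a limit of simple curves, its subarcs may touch but do not cross. So if a subarc $\eta$ joins two boundary points of a simply connected domain $O$ within $\lin O$, every other arc of $\gamma$ or of $\R$ in $\lin O$ lies on a definite side of $\eta$. Closures of simply connected domains are understood in the sense of prime ends.

\begin{Lemma}\label{top}
Consider a segment with domain $\Omega$.
\begin{enumerate}
\item[(i)] The segment is a uniform limit of paths in $\Omega$ between the tips.
\item[(ii)] Let $\rho$ be a finite union of disjoint circles and simple arcs, such that $\rho\cap\Omega$ is closed in $\Omega$ and its components are crosscuts of $\Omega$. Take two connected subsets of $\Omega\sem\rho$, or two prime ends at which $\rho$ does not accumulate. If $\rho$ separates them, then one of these crosscuts does.
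\item[(iii)] Let $\eta$ and $O$ be as above, where $\eta$ contains the segment and $O$ contains the paths in (i). Let $\lambda\subset O$ be a crosscut of $\Omega$ whose closure avoids the tips and the rest of $\eta$. If both ends of $\lambda$ lie on parts of $\gamma$, $\R$ or $\partial O$ that are on the same side of $\eta$, then $\lambda$ does not separate the tips.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (i), push the segment into the interior in a uniformizing coordinate. Part (ii) is proved as in \cite[Lemma 2.1]{RZ1}. Take a connecting curve that meets as few of the crosscuts as possible; a crosscut that does not separate could be bypassed.

For (iii), replace the segment by a path from (i). This does not change the sides of the other arcs. Now $\lambda$ has intersection number $0$ modulo $2$ with the modified $\eta$, and all intersections are on the path. So both ends of the path are on the same side of $\lambda$ in $\Omega$.
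\end{proof}

\subsection{Estimates}

In this subsection $\gamma$ is an $SLE$ in $(D;a,b)$, and $d_D$ denotes extremal distance. The first lemma is \cite[Lemmas 2.3 and 2.4]{RZ1}, which rest on \cite{Bf,AK}. For (ii), note that $\beta$ separates $\lambda$ from the opposite boundary arc.

\begin{Lemma}[Interior and boundary estimates]\label{onept}\
\begin{enumerate}
\item[(i)] If $B(z,\rho)\subset D$, then $\PP[\dist(\gamma,z)\le r]\le C(r/\rho)^{2-d}$.
\item[(ii)] If a crosscut $\lambda$ is disjoint from a path $\beta$, then $\PP[\gamma\cap\lambda\ne\emptyset]\le Ce^{-\pi\alpha d_D(\lambda,\beta)}$.
\end{enumerate}
\end{Lemma}

The \emph{energy} of a function $u$ is $\int|\nabla u|^2$. Part (i) of the next lemma is a variant of the bound on unforced crossings in \cite{KS}.

\begin{Lemma}[Avoidance]\label{avoid}
Let $u:D\to[0,1]$ be locally Lipschitz with energy at most $M$, and suppose that $u$ vanishes on a path $\beta$. Let $Z=\{u=1\}$.
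\begin{enumerate}
\item[(i)] $\PP[\gamma\cap Z\ne\emptyset]\le Ce^{-c/M}$.
\item[(ii)] If every point of a Borel set $Z_0\subset Z$ can be joined to $\partial D$ within $Z$, then $\PP[\gamma\cap Z_0=\emptyset]\ge c(\kappa,M)>0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We may assume that $D=\R\times(0,1)$, $a=-\infty$, $b=+\infty$, and that $\beta$ is simple. Let $e(I)$ be the energy over $I\times(0,1)$. Since $u$ has a zero on every vertical segment,
\begin{equation}\label{poinc}
\int_{I\times(0,1)}u^2\le e(I).
\end{equation}

(i) We may assume $M\le1$. Let $e_j=e((j-1,j+2))$, and let $K$ be a compact subset of $Z\cap\{j\le\Ree w\le j+1\}$. Reflect $u$ in the sides of the strip and multiply by a cutoff. By \eqref{poinc} this gives a function $v$ of energy at most $Ce_j$, supported in a disc of fixed radius, with $v=1$ on $K$.

Let $H(K)$ be the $(2-d)$-dimensional Hausdorff content. By Frostman's lemma, $K$ carries a measure $\nu$ of mass $m\asymp H(K)$ with $\nu(B(w,r))\le r^{2-d}$. Its Green energy in the disc is at most $Cm^2\log(C/m)$. Hence $m=\int v\,d\nu\le Cm\,(e_j\log(C/m))^{1/2}$, which gives
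\begin{equation}\label{content}
H(K)\le Ce^{-c/e_j}.
\end{equation}
By \eqref{compare} and the case $n=1$ of \eqref{RZ}, $\gamma$ meets any given disc of radius $r$ with probability at most $Cr^{2-d}$. So it meets $K$ with probability at most $CH(K)$. Sum over $j$ and use $\sum e_j\le3M$.

(ii) Let $Z^+$ and $Z^-$ be the parts of $Z_0$ above and below $\beta$. Points of $Z^+$ are joined within $Z$ to the top side or to $\pm\infty$, and similarly for $Z^-$. We need two observations.

First, let $w\in Z^+$ with $\Imm w\le3/4$. Every circle about $w$ with radius between $\dist(w,\beta)$ and $1/4$ meets both $Z$ and $\beta$. Hence $M\ge\frac1{2\pi}\log\frac1{4\dist(w,\beta)}$. The same holds for $w\in Z^-$ with $\Imm w\ge1/4$. So for some $\delta=\delta(M)\in(0,1/8)$, the union of $Z^+$ with the top side is at distance at least $\delta$ from the union of $Z^-$ with the bottom side.

Second, suppose $e((t-3,t+3))\le\eps_0$, where $\eps_0=\eps_0(\kappa)$ is small. Then points of $Z^\pm$ with real part $t$ are within $1/8$ of their own side. Otherwise $Z$ would contain a continuum contradicting \eqref{content}.

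Cut $\R$ at no more than $M/\eps_0$ points into intervals of energy at most $\eps_0$. Let $L=L(\kappa,M)$ be large. Thicken each cut point by $2L$ on both sides, and merge intervals that are less than $L$ apart. We obtain intervals $[s_i,t_i]$, $1\le i\le m$, whose number and lengths are bounded in terms of $M$. With $t_0=-\infty$ and $s_{m+1}=+\infty$, they satisfy
\[ t_{i-1}+L\le s_i,\qquad e((t_{i-1}-2L,s_i+2L))\le\eps_0 .\]
Put
\[ K_i=\big(Z_0\cap\{s_i\le\Ree w\le t_i\}\big)\cup\big\{\Ree w\in\{s_i,t_i\},\ \Imm w\in[0,\tfrac14]\cup[\tfrac34,1]\big\}.\]
By the two observations, the $\delta/3$-neighborhood of $K_i$ does not separate $-\infty$ from $+\infty$. So the $\delta/8$-neighborhood of $K_i-s_i$ lies in one of finitely many non-separating unions of grid squares, the list depending only on $\kappa$ and $M$. An $SLE$ avoids each of these with positive probability: by the support theorem it can follow a path far to the right, and then (i) applies. Let $c_1>0$ be the least of these probabilities.

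Let $\sigma_i$ be the first visit to $\{\Ree w=t_i\}$, with $\sigma_0=0$. Let $\tau_i$ be the last visit to $\{\Ree w=s_i\}$. Let $E_i$ be the event that $\gamma[0,\sigma_i]$ avoids $Z_0$ and $\Imm\gamma(\sigma_i)\in[1/4,3/4]$, and let $E_0$ be the sure event.

For a hull of radius $\rho$ in $\HH$ one has $|g_t(z)-U_t-z|\le5\rho$. So in the strip, the centered Loewner map at time $\sigma_{i-1}$ moves the points of $K_i$ by at most $Ce^{-\pi L}\le\delta/8$. Therefore, given $\gamma[0,\sigma_{i-1}]$, the curve $\gamma[\tau_i,\infty)$ avoids $K_i$ with probability at least $c_1$.

Assume this and $E_{i-1}$, and consider the segment with marks $\sigma_{i-1},\tau_i$. Let $\chi\ge0$ be a Lipschitz function that vanishes on $[1/4,3/4]$ and equals $1$ off $(1/8,7/8)$. The function
\[ \min\big\{1,\ \chi(\Imm w)u(w)+\dist(\Ree w,[t_{i-1},s_i])/L\big\} \]
vanishes on the straight path between the tips. It equals $1$ on $Z_0$ and on $\{\Ree w\ge s_i+L\}$. By \eqref{poinc} its energy is at most $C(\eps_0+1/L)$. So by (i) the segment avoids both sets with probability at least $1/2$, and then $E_i$ holds. Thus $\PP[E_i]\ge\frac{c_1}2\PP[E_{i-1}]$. The same function with $i=m+1$ deals with the curve after $\sigma_m$.
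\end{proof}

Since $\gamma$ is in $D$ at a dense set of times, it avoids an open set as soon as it avoids the part of that set in $D$. We shall use (ii) in particular with $u=1\wedge\dist(\cdot,\beta)/\eps$. Here $\beta$ is a polygonal path of bounded length whose closed $\eps$-neighborhood has connected complement. The curve then stays within $\eps$ of $\beta$ with probability at least $c(\kappa,\eps)$, whatever $D$ is. We call this \emph{steering} along $\beta$.

\begin{Lemma}[Change of domain and target]\label{local}
Let $\xi$ be a crosscut of each of two simply connected domains $D,D'$, and let $V$ be a common component of $D\sem\xi$ and $D'\sem\xi$. Let $a$ be a prime end on the side of $V$, and $b,b'$ prime ends of $D,D'$ on the other side. For a stopping time $\sigma$, on the event $d_V(\gamma[0,\sigma],\xi)\ge m>0$, the laws of $\gamma[0,\sigma]$ in $(D;a,b)$ and $(D';a,b')$ are equivalent, with both densities bounded by $C(\kappa,m)$.
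\end{Lemma}

\begin{proof}
Map both triples to $(\HH;0,\infty)$, and identify $V$ with its first image. Let $V^*$ and $K^*$ be obtained from $V$ and from the hull at time $\sigma$ by adding their reflections and real bases. The transition map $\Phi$ is univalent on $V^*$, and we scale it so that $\Phi'(0)=1$. Let $\Phi_t=\tilde g_t\circ\Phi\circ g_t^{-1}$, where $\tilde g_t$ belongs to the image hull. By Girsanov's theorem, the density is the local martingale of \cite[Section 5]{LSW},
\[ \Phi_\sigma'(U_\sigma)^{\frac{6-\kappa}{2\kappa}}\exp\Big\{\frac{(8-3\kappa)(6-\kappa)}{12\kappa}\int_0^\sigma S\Phi_t(U_t)\,dt\Big\},\]
where $S$ is the Schwarzian derivative. It remains to bound this expression.

The ring $V^*\sem K^*$ has modulus at least $m/2$. Let $\rho=\diam K^*$. For $t\le\sigma$, the image of this ring under $g_t$ surrounds a continuum that contains $U_t$ and has the same logarithmic capacity as $K^*$. So $\Phi_t$ is univalent in $B(U_t,c(m)\rho)$, and $|S\Phi_t(U_t)|\le C(m)\rho^{-2}$. As $\sigma\le\rho^2$, the integral is bounded.

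For $t=\sigma$ the continuum is a real interval $I$. Applying Koebe's distortion theorem on $I$ and on $K^*$ gives
\[ \Phi'_\sigma(U_\sigma)\asymp|\Phi_\sigma(I)|/|I|=\capa\Phi(K^*)/\capa K^*\asymp1, \]
with constants depending only on $m$.
\end{proof}

\section{Main Lemmas}

From now on $\gamma$ is $SLE$ in $(\HH;0,\infty)$. A \emph{crossing} of an open round annulus $A$ is a subarc that joins the two boundary circles and otherwise lies in $A$. Let $N(A)$ be the number of crossings.

For an open set $O$, let $\cG_O$ be the $\sigma$-algebra generated by $\gamma\sem O$ and by the numbers $N(A)$ for annuli $A$ disjoint from $O$. It increases as $O$ decreases. Events in $\cG_O$ are unaffected if subarcs lying in $O$ are deleted and the loose ends are rejoined within $O$, in any order.

\subsection{Switching three strands}

Let $Q=[-11,11]^2$, $Q^+=[-12,12]^2$ and $(h_1,h_2,h_3)=(2,0,-2)$. We say that $\gamma$ has \emph{three lanes} in $Q$ if all its visits to $Q$ belong to three subarcs $\eta_1,\eta_2,\eta_3$, disjoint in time, with the following properties. Each $\eta_j$ starts on one vertical side of $Q$ and ends on the other, and $\eta_j\cap Q$ is within $1/50$ of the line $\Imm w=h_j$.

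A \emph{switch} of such a curve is a curve from $0$ to $\infty$ obtained by deleting $\eta_1,\eta_2,\eta_3$ and joining the six loose ends in pairs within $Q^+$. We require that on each vertical side of $Q$ two of the ends are joined to each other. The same terms apply to the image of $Q$ under a similarity.

\begin{Lemma}\label{switch}
Let $\psi$ be a similarity with $\psi(Q^+)\subset\HH$. Let $\cA$ be an event on which $\gamma$ has three lanes in $\psi(Q)$. If an event $\cA'$ contains every switch of every curve in $\cA$, then $\PP[\cA]\le C\,\PP[\cA']$.
\end{Lemma}

\noindent{\bf Discussion.} Two neighboring lanes are the two ends of a long piece of $\gamma$. We erase that piece by resampling, and then draw it again starting from the third lane. The piece may be very unlikely, but Lemma \ref{local} shows that it is about equally unlikely both times.

\begin{proof}
We use the coordinates given by $\psi$. Let $\Gamma(s,t)$ be the vertical segment of length $1$ centered at $(s,t)$.

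\emph{Step 1: straightening.} Orient $\eta_j$ from left to right. Let $s$ run upwards through a fine grid of $[-11,11)$. For each $s$, resample $\eta_j$ from its first visit to $\Gamma(s,h_j)$ to its last visit to $\Gamma(11,h_j)$, steering along the straight path with a small tolerance. This has bounded cost, and a switch of the new curve is a switch of the old one. So we may assume that each $\eta_j$ is within uniform distance $1/20$ of the segment $[-11,11]\times\{h_j\}$, traversed monotonically.

Close up $\gamma$ far from $Q$. The result is a limit of Jordan curves, so its winding number takes only two consecutive values. Hence the directions of the three lanes alternate. In the time order of the three arcs, $\eta_2$ is adjacent to $\eta_1$ or to $\eta_3$. The argument below is unchanged by reflecting the coordinates or reversing time. After splitting $\cA$ into finitely many cases, we may therefore assume the following: $\eta_1$ and $\eta_3$ run to the right, $\eta_2$ runs to the left, $\eta_2$ comes after $\eta_1$, and $\eta_3$ does not come between them. From now on we steer with tolerance $1/20$.

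\emph{Step 2: erasing.} Take as marks the first visit to $\Gamma(0,2)$ and the last visit to $\Gamma(0,0)$. Let $\omega$, $\Omega$ and $x_1,x_2$ be the frame, the domain and the tips. Let $\mathcal B$ be the event that $\omega$ is the frame of a curve in $\cA$ and that the segment is steered along $x_1\to(1,2)\to(1,0)\to x_2$. Then
\[ \PP[\cA]\le C\,\EE\big[\PP[\cA|\omega]\,1_{\mathcal B}\big].\]
On $\mathcal B$, take as second marks the first visit to $\Gamma(0,-2)$ and the last visit to $\Gamma(4,-2)$. Let $\omega'$, $\Omega'$ and $x_3,x_4$ be their frame, domain and tips. It suffices to prove that
\begin{equation}\label{redraw}
\PP[\cA|\omega]\le C\,\PP[\cA'|\omega']\qquad\text{on }\mathcal B .
\end{equation}

\emph{Step 3: redrawing.} Fix a curve in $\mathcal B$. Let $x_5$ be the prime end on $\eta_3$ reached by moving down from $(7,0)$. Consider three polygonal lines, each continued vertically at both ends until it meets the indicated arc:
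\begin{align*}
\xi_1&:\ \eta_1\to(-2,1)\to(8,1)\to\eta_3,\\
\xi_2&:\ \eta_1\to(-2,3)\to(6,3)\to\eta_3,\\
\xi_3&:\ \eta_3\to(5,-3)\to(3,-3)\to(3,-1)\to(8,-1)\to\eta_3 .
\end{align*}
By joining the points $x_i$ to these lines inside $Q$, we see the following.
\begin{itemize}
\item $\xi_1$ is a crosscut of $\Omega$ that separates $x_1$ from $x_2$ and $x_5$.
\item $\xi_2$ is a crosscut of both domains. It separates $x_5$ from $x_1$ in $\Omega$, and $x_5$ from $x_3$ in $\Omega'$.
\item $\xi_3$ is a crosscut of $\Omega'$ that separates $x_3$ from $x_4$ and $x_5$.
\end{itemize}

Let $V$ and $V'$ be the components of $\Omega\sem\xi_2$ and $\Omega'\sem\xi_2$ on the side of $x_5$. The short segment from $x_1$ to $x_2$ stays away from $\xi_2$, so it does not enter $V$. Thus $V$ is disjoint from the whole fixed curve, and $V\subset V'$. The same argument with the segment from $x_3$ to $x_4$ gives $V'\subset V$. So Lemma \ref{local} applies to the $i$-th row of the following table, with the crosscut $\xi_i$.
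\[
\begin{array}{c|c|c|c|l}
i&\text{old law}&\text{new law}&\text{stop at}&\text{then steer along}\\\hline
1&(\Omega;x_1,x_2)&(\Omega;x_1,x_5)&\Gamma(9,0)&\to(7,0)\to x_5\\
2&(\Omega;x_5,x_1)&(\Omega';x_5,x_3)&\Gamma(7,2)&\to(2,2)\to(2,-2)\to x_3\\
3&(\Omega';x_3,x_5)&(\Omega';x_3,x_4)&\Gamma(9,0)&\to(3,0)\to(3,-2)\to x_4
\end{array}
\]

Let $\cX_0$ be the set of segments that complete $\omega$ to a curve in $\cA$. To obtain $\cX_i$, take the curves of $\cX_{i-1}$, reversed if $i=2,3$. Stop them at their first visit to the indicated set, and continue them in all ways that are steered as indicated.

In each row the stopped curve stays at distance at least $1/2$ from $\xi_i$. Since $\xi_i$ has bounded length, the extremal distance is bounded below. In each row the steering path avoids the stopped curve and the frame of the new domain. By Lemmas \ref{local} and \ref{avoid}(ii), the probability of $\cX_i$ under the new law is at least $c$ times that of $\cX_{i-1}$ under the old law. By reversibility, the new law of one row is the old law of the next.

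Insert a curve of $\cX_3$ into $\omega'$. In the result the left ends of $\eta_1$ and $\eta_2$ are joined, the left end of $\eta_3$ is joined to the right end of $\eta_1$, and the right ends of $\eta_2$ and $\eta_3$ are joined. Everything else agrees with a curve of $\cA$. So the result is a switch, and \eqref{redraw} follows.
\end{proof}

\subsection{Tubes and hairpins}

Let $A$ be an annulus with center in $\lin\HH$ and $0\notin A$. Let $\theta$ be its width divided by its outer radius. Scale so that the width is $16$; then $\Area(A)\le C/\theta$. For $0\le t\le 16$ let $S_t\subset\lin A$ be the concentric circle at distance $t$ from the inner circle. For $0\le i\le15$ let $A_i$ be the annulus between $S_i$ and $S_{i+1}$. Fix $k\ge1$, and put
\[ \Lambda=2\cdot16^{1/a_0},\qquad J=\lceil1000\Lambda\rceil .\]

The crossings of $A$ are cyclically ordered. Two crossings that are not neighbors in this order are disjoint, because a common point would be a triple point. An ordered pair of disjoint crossings, called \emph{walls}, determines a \emph{tube} $T$. This is the component of $A$ minus the walls that joins $S_0$ to $S_{16}$ and lies counterclockwise from the first wall. Its \emph{ends} are arcs $\lambda_0\subset S_0$ and $\lambda_{16}\subset S_{16}$. Any other arc of $\gamma$ in $A$ that meets $T$ stays in $\lin T$. We call $T$ \emph{thin} if $T\subset\HH$ and $\Area(T)\le50\Area(A)/k$.

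For $0<t<16$ let $\lambda_t$ be the first component of $S_t\cap T$, seen from $\lambda_0$, that separates the two ends. By \cite[Lemma 2.1]{RZ1}, these cross-sections exist and occur along $T$ in the order of $t$. For $t<t'$, every curve from $\lambda_t$ to $\lambda_{t'}$ has length at least $t'-t$. Using the inner distance in $T$ from $\lambda_t$, we get a function on $T$ that is $0$ before $\lambda_t$ and $1$ beyond $\lambda_{t'}$. If $T$ is thin, its energy is at most
\begin{equation}\label{energy}
\frac{\Area(T)}{(t'-t)^2}\le\frac C{\theta k\,(t'-t)^2}.
\end{equation}

The following two terms refer to subarcs of $\gamma$ in $\lin T$ that are not part of a wall. A \emph{passage} between two cross-sections is a minimal subarc joining them. A \emph{hairpin} based on $\lambda_i$ is a subarc that begins and ends on $\lambda_i$, does not meet $\lambda_i$ in between, and does not meet the ends of $T$.

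Let $\cH$ be the event that $N(A)\le\Lambda k$ and that there are a thin tube, an integer $i$ and a sign, with $i,\,i\pm2\in[1,15]$, such that
\begin{itemize}
\item there are at most $J$ passages between $\lambda_i$ and $\lambda_{i\pm1}$, and
\item some hairpin based on $\lambda_i$ reaches $\lambda_{i\pm2}$.
\end{itemize}

To resample in a tube, we first fix its \emph{label}. This consists of the value of $N(A)$ and the ranks in time of the two walls among the crossings. There are at most $Ck^3$ labels with $N(A)\le\Lambda k$. We condition on $\gamma$ up to the end of the last wall before the segment, and on $\gamma$ from the start of the first wall after it. This determines $T$, and what remains is an $SLE$. Our segments start at the end of the $p$-th passage, and stop at the start of the $q$-th last passage, of this remaining curve between prescribed cross-sections, where $p,q\le J$. So for each label they are given by a bounded number of marks.

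\begin{Lemma}\label{hairpin}
For $E\in\cG_A$ we have $\PP[E\cap\cH]\le Ck^3e^{-c\theta k}\,\PP[E]$.
\end{Lemma}

\begin{proof}
We may assume that $\theta k$ is large. We treat the sign $+$; the other is the same. Let $t_j=i+2-j/(2J)$ for $0\le j\le J$. The number of hairpins based on $\lambda_i$ that reach $\lambda_{t_j}$ is nondecreasing in $j$ and lies between $1$ and $J$. So it is the same for some $j$ and $j+1$. Let $\eta$ be an innermost hairpin among those reaching $\lambda_{t_j}$. Every part of $\gamma$ enclosed between $\eta$ and $\lambda_i$ belongs to a hairpin based on $\lambda_i$. Hence no such part reaches $\lambda_{t_{j+1}}$.

Take the segment of $\eta$ between its first and last visits to $\lambda_{i+1}$. By Lemma \ref{top}(iii), applied in the part of $T$ beyond $\lambda_i$, no component of $\lambda_{t_{j+1}}\cap\Omega$ separates the tips. By Lemma \ref{top}(i), no component of $\lambda_{i-1/2}\cap\Omega$ does. So by Lemma \ref{top}(ii) the tips are joined by a path lying between these two cross-sections.

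Let $T'$ be the part of $T$ between $\lambda_{i-3/4}$ and $\lambda_{t_j-1/(4J)}$. By \eqref{energy} there is a function on $\Omega$ of energy at most $C/(\theta k)$ that vanishes on the path and equals $1$ off $T'$. By Lemma \ref{avoid}(i), given the frame, the segment leaves $\lin{T'}$ with probability at most $p=Ce^{-c\theta k}\le1/2$.

The original segment does leave $\lin{T'}$. A segment that stays in $\lin{T'}$ produces a curve in $E$. Apply \eqref{resample} with $q=1/2$, and sum over the labels, the marks, $i$ and $j$.
\end{proof}

\begin{Lemma}\label{step}
For $E\in\cG_A$ we have
\[ \PP\big[E\cap\{N(A)\ge k,\ \max_iN(A_i)\le\Lambda k\}\big]\le Ck^8e^{-c\theta k}\,\PP[E].\]
\end{Lemma}

\noindent{\bf Discussion.} Many crossings produce a thin tube containing exactly three of them. We move these into lanes and switch them. This preserves $E$ and creates a long hairpin, which is unlikely by Lemma \ref{hairpin}.

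\begin{proof}
We may assume that $\theta k$ is large and, by Lemma \ref{hairpin}, that $\cH$ fails. Note that $N(A)\le N(A_0)\le\Lambda k$.

\emph{Step 1: choice of a tube.} Using every fourth crossing as a wall, we get at least $k/5$ disjoint tubes, each containing exactly three other crossings. At most one of them is not contained in $\HH$. At most $k/50$ of them have area greater than $50\Area(A)/k$. A passage between $\lambda_i$ and $\lambda_{i+1}$ contains a crossing of $A_i$, so the tubes together contain at most $16\Lambda k$ such passages. Hence one of the tubes, $T$, is thin and contains at most $J$ of them. We fix its label, at the price of a factor $Ck^3$.

Let $\zeta_1,\zeta_2,\zeta_3$ be the crossings in $T$, oriented outwards. Let $\mu_j$ be the segment of $\zeta_j$ from its first visit to $\lambda_6$ to its last visit to $\lambda_{10}$. Since $\cH$ fails, $\mu_j$ stays between $\lambda_4$ and $\lambda_{12}$. For the same reason, arcs that enter $T$ from one end and return to that end do not reach the region between $\lambda_3$ and $\lambda_{13}$. So only the $\mu_j$ enter the region between $\lambda_6$ and $\lambda_{10}$. Their marks are given by passages between $\lambda_1$ and $\lambda_6$ and between $\lambda_{10}$ and $\lambda_{15}$.

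\emph{Step 2: making lanes.} Let $\varphi$ map the part of $T$ between $\lambda_7$ and $\lambda_9$ conformally onto $(-\ell,\ell)\times(-1,1)$, taking $\lambda_7,\lambda_9$ to the left and right sides. We have $\ell\ge3$ because $\Area(T)$ is small. Number the $\zeta_j$ from top to bottom in this picture.

Consider a column $\{|\Ree w|\le s\}$ with $1<s\le2$, an interval $I\subset[-1,1]$, and an index $j$. Let $R^+$ and $R^-$ be the closed parts of the column above and below the heights $I$; one of them may be empty. Suppose that
\begin{equation}\label{cond}
\text{no $\zeta_i$ with $i>j$ meets $R^+$, and no $\zeta_i$ with $i<j$ meets $R^-$.}
\end{equation}
By Lemma \ref{top}(ii) and (iii), the tips of $\mu_j$ are joined by a path avoiding $R^+\cup R^-$. Apply Lemma \ref{avoid}(ii) to a cutoff function supported in these rectangles, which are attached to the walls. With probability bounded below, the resampled $\mu_j$ meets a slightly narrower column only at heights in a slightly larger interval.

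Also, if the old $\mu_j$ lies between $\lambda_t$ and $\lambda_{t'}$, the new one lies between $\lambda_{t-1/3}$ and $\lambda_{t'+1/3}$ with probability at least $1-Ce^{-c\theta k}$. This follows from Lemma \ref{top}(i), \eqref{energy} and Lemma \ref{avoid}(i). Since $\theta k$ is large, we can have both properties at bounded cost.

Let $\eps$ be a small absolute constant. We make five such changes, in this order:
\begin{enumerate}
\item move $\mu_1$ to heights near $1$;
\item move $\mu_3$ to heights near $-1$;
\item move $\mu_2$ to within $\eps/100$ of height $0$;
\item move $\mu_1$ to within $\eps/100$ of height $2\eps$;
\item move $\mu_3$ to within $\eps/100$ of height $-2\eps$.
\end{enumerate}
Condition \eqref{cond} holds each time. The changes take place between $\lambda_3$ and $\lambda_{13}$. So they preserve $E$, the label, the marks, and the passages between $\lambda_1$ and $\lambda_2$.

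By Koebe's distortion theorem, if $\eps$ is small enough there is a similarity $\psi_T$ with rational coefficients such that
\[ |\psi_T^{-1}(\varphi^{-1}(\eps w))-w|<1/100\qquad\text{for }|w|\le20 .\]
We take the first such similarity in a fixed enumeration, so that it depends only on $T$. Then $\psi_T(Q^+)$ lies between $\lambda_7$ and $\lambda_9$, and the new curve has three lanes in $\psi_T(Q)$.

\emph{Step 3: switching.} Consider a switch of the new curve. It belongs to $E$ and has at most $\Lambda k$ crossings of $A$. It still has $T$ as a thin tube, with at most $J$ passages between $\lambda_1$ and $\lambda_2$. The inner portions of two of the $\zeta_j$ are now joined within $\psi_T(Q^+)$. This produces a hairpin based on $\lambda_1$ that reaches $\lambda_3$. So the switch belongs to $E\cap\cH$.

For each $\psi$, let $\cA_\psi$ be the set of outcomes of Step 2 with $\psi_T=\psi$. Let $\cA'_\psi$ be the set of curves in $E\cap\cH$ having some thin tube $T$ with $\psi_T=\psi$. Lemma \ref{switch} gives $\PP[\cA_\psi]\le C\PP[\cA'_\psi]$. A curve in $\cH$ has at most $(\Lambda k)^2$ tubes, so
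\[ \sum_\psi\PP[\cA'_\psi]\le Ck^2\,\PP[E\cap\cH].\]
Lemma \ref{hairpin} now completes the proof.
\end{proof}

\subsection{The number of crossings}

\begin{Theorem}\label{cross}
Let $A=\{R/2<|w-z|<R\}$ with $z\in\lin\HH$ and $0\notin A$. Then for all $k\ge1$, almost surely
\[ \PP[N(A)\ge k\mid\cG_A]\le Ce^{-ck^2}.\]
\end{Theorem}

\begin{proof}
For $j\ge0$, divide $A$ into $16^j$ concentric annuli of equal width, said to be of level $j$. Each has $\theta\ge16^{-j}/2$. By H\"older continuity and transience, each is crossed at most $C(\gamma)16^{j/a_0}$ times, where $C(\gamma)<\infty$ almost surely. So if $N(A)\ge k$, there is a largest $j$ for which some annulus of level $j$ has at least $\Lambda^jk$ crossings. Lemma \ref{step} applies to that annulus, with $\Lambda^jk$ in place of $k$. Since $\Lambda\ge32$, we get
\begin{equation}\label{exp}
\PP[N(A)\ge k\mid\cG_A]\le C\sum_{j\ge0}16^j(\Lambda^jk)^8e^{-c2^jk}\le Ce^{-ck}.
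\end{equation}

To improve the tail, let $\eps<R/20$. Cover $\lin\HH\cap\{0.6R\le|w-z|\le0.9R\}$ by at most $C(R/\eps)^2$ discs $B(w_i,\eps)$, with $\eps$-separated centers in that set. The annuli $A^i=\{\eps<|w-w_i|<2\eps\}$ lie in $A$. They split into a bounded number of classes, each consisting of disjoint annuli.

Every crossing of $A$ contains crossings of at least $cR/\eps$ of the $A^i$. So $N(A)\ge k$ implies that $\sum N(A^i)\ge ckR/\eps$, where the sum is over one of the classes. Within a class, $N(A^{i'})$ is $\cG_{A^i}$-measurable for $i'\ne i$. By \eqref{exp} and successive conditioning,
\[ \EE\Big[\exp\Big\{c\sum N(A^i)\Big\}\ \Big|\ \cG_A\Big]\le e^{C(R/\eps)^2}.\]
Hence $\PP[N(A)\ge k\mid\cG_A]\le C\exp\{C(R/\eps)^2-ckR/\eps\}$. For large $k$, take $R/\eps$ to be a small multiple of $k$.
\end{proof}

\section{Proofs of the Main Theorems}

By Theorem \ref{cross}, only a few strands come near the center of a disc. We move all but one of them away, and apply the usual one-point estimate to the last.

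\begin{proof}[Proof of Theorem \ref{main1}]
We prove the bound for the larger $\sigma$-algebra $\cG_{B(z,R)}$. First suppose that either $y\ge R$ or $y=0$. Put $b=2-d$ in the first case and $b=\alpha$ in the second. Scale so that $R=4$, and let $E\in\cG_{B(z,4)}$. We must show that
\[ \PP[E\cap V]\le Cr^b\,\PP[E],\qquad\text{where }V=\{\dist(\gamma,z)\le r\}.\]
We may assume that $r$ is small.

Let $A=\{1<|w-z|<2\}$. A \emph{strand} is a maximal subarc of $\gamma$ in $B(z,2)$ that meets $\lin B(z,1)$. It consists of two crossings of $A$ and a \emph{core} between them. The core is the segment from the end of the $p$-th crossing to the start of the $q$-th last crossing, for some $p,q$ with $p+q=N(A)$. Resampling a core cannot decrease $N(A)$.

Let $n=N(A)/2$ be the number of strands. By Theorem \ref{cross}, the values of $n$ with $2^{-n}<4r$ contribute at most $Cr^\alpha\PP[E]$. So fix $n$ with $2^{-n}\ge4r$, and start from a curve in $E\cap V$ with $n$ strands.

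For $\rho=2^{-1},\dots,2^{-(n-1)}$ in turn we do the following. If only one strand meets $\lin B(z,\rho)$, we do nothing. Otherwise we choose a strand $\eta_*$ that meets $\lin B(z,r)$. When $y=0$, we choose it so that no strand separates it from $\R$ in $B(z,2)$. This is possible, since a strand that did so would also meet $\lin B(z,r)$. Among the other strands meeting $\lin B(z,\rho)$, we choose one, $\eta$, that separates none of the remaining ones from $\eta_*$.

All other parts of $\gamma\cup\R$ that meet $\lin B(z,\rho)$ now lie on one side of $\eta$ in $B(z,2)$. By Lemma \ref{top}, the tips of the core of $\eta$ are joined by a path in $\{\rho<|w-z|<5/2\}$. Apply Lemma \ref{avoid}(ii) to a radial function of bounded energy that vanishes there and equals $1$ on $B(z,2\rho/3)$ and off $B(z,3)$. Both regions are attached to $\partial\Omega$, since the first meets $\eta_*$ and the second meets $\R$. So at bounded cost we can make the new core avoid $\lin B(z,\rho/2)$ and stay in $\lin B(z,3)$. The new curve is in $E\cap V$. Fewer of its strands meet $\lin B(z,\rho/2)$ than previously met $\lin B(z,\rho)$.

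After these steps exactly one strand meets $\lin B(z,2^{-n})$. The domain of its core contains $B(z,2^{-n})\cap\HH$. By Lemma \ref{onept}, given the frame, the core meets $\lin B(z,r)$ with probability at most $C(2^nr)^b$. By Lemmas \ref{top}(i) and \ref{avoid}(ii), it stays in $\lin B(z,3)$, so that $E$ holds, with probability at least $c$. We apply \eqref{resample} once more.

It remains to sum over the marks $(p,q)$ used in the $n$ steps. Let $L\ge2n$ be the largest value of $p+q$ that occurs. For given $L$ there are at most $(L^2+1)^n$ sequences of marks, and the final curve lies in $E\cap\{N(A)\ge L\}$. By Theorem \ref{cross},
\[ \PP[E\cap V]\le Cr^b\,\PP[E]\,\Big(1+\sum_{n\ge1}\sum_{L\ge2n}C^nL^{2n}e^{-cL^2}\Big).\]
The double sum is at most $\sum_LL(CL)^Le^{-cL^2}<\infty$. This settles the two special cases.

Now let $0<y<R$. By \eqref{compare} we may assume that $r<R/10$. If $y\ge R/10$, use the interior case in $B(z,y)$. Otherwise let $x=\Ree z$, so that $B(x,R/2)\subset B(z,R)$. If $r\ge y$, use the boundary case for $\lin B(x,2r)\supset\lin B(z,r)$.

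Finally let $r<y<R/10$. Then $V$ implies that $\gamma$ meets $\partial B(x,2y)$, and this event belongs to $\cG_{B(z,y)}$. Applying the interior case and then the boundary case gives the bound
\[ C(r/y)^{2-d}(y/R)^\alpha=C\,P_y(r)/P_y(R).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) The set $\gamma\cap F$ and the events $V_j$, $j<n$, are determined by $\gamma\sem B(z_n,l_n/2)$. Apply Theorem \ref{main1} and \eqref{compare}.

\medskip
(ii) We use induction on $n$, for all radii at once. If $r_k\ge l_k/100$ for some $k$, then $p_k\ge100^{-\alpha}$. In that case we discard $z_k$, which can only decrease the other factors. So assume that $r_k<l_k/100$ for all $k$.

Let $B=B(z_n,l_n/10)$, and let $I$ be the set of $k<n$ for which $\lin B(z_k,r_k)$ meets $B$. For $k\in I$ we have $r_k\ge0.9|z_k-z_n|\ge0.9\,l_n$. For $j<k$ in $I$ we therefore have
\[ r_k\le|z_j-z_k|/100\le(r_j+r_k)/90 .\]
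So the radii $r_k$, $k\in I$, decrease geometrically, and $\sum_{k\in I}l_n/r_k\le C$.

For $k\in I$, replace $r_k$ by $r_k+l_n/5$. By \eqref{compare}, this multiplies $p_1\cdots p_{n-1}$ by at most $C$. The enlarged discs contain $\lin B$, and $\gamma$ cannot enter $B$ without meeting $\partial B$. So the first $n-1$ events are now determined by $\gamma\sem B$. Theorem \ref{main1} gives the factor $Cp_n$, and the induction hypothesis gives the rest.

\medskip
(iii) Let $h>0$ be small and let $m>10/h$ be an integer. For $0\le j\le m$ put $x_j=1+j/m$ and $D_j=\lin B(x_j,r)$. Let $E$ be the event that $\gamma$ meets every $D_j$. As the last point take $z=3/2+ih$, with radius $h/2$. Its factor $p_n$ is at least $4^{-\alpha}$. We show that
\begin{equation}\label{counter}
\limsup_{r\to0}\PP[\dist(\gamma,z)\le h/2\mid E]\le Ch^c+Cm(mh)^{-\alpha}.
\end{equation}
Since $\alpha>1$ for $\kappa<4$, letting $m\to\infty$ and then $h\to0$ proves (iii).

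Let $B_j$ be the event that $\{2r<|w-x_j|<1/(2m)\}$ has at least four crossings. We claim that $\PP[B_j]=o(r^\alpha)$. The first visit $\sigma$ to $\lin B(x_j,2r)$ is finite with probability $O(r^\alpha)$. Let $\xi$ be the component of $\partial B(x_j,\sqrt r)\cap\HH\sem\gamma[0,\sigma]$ that ends at $x_j+\sqrt r$. On $B_j$, one of two things happens after time $\sigma$. Either the curve reaches distance $1/(2m)$ from $x_j$ before it hits $\xi$, or it returns to $\lin B(x_j,2r)$ after it first hits $\xi$.

For the first case, take the path from $\gamma(\sigma)$ that goes down towards $\R$ and then runs to the right close to $\R$. It stays in $B(x_j,\sqrt r)$ until it crosses $\xi$. For the second case, take the path that follows $\xi$ from the hitting point and then runs to the right close to $\R$. It avoids $B(x_j,\sqrt r)$. In both cases we apply Lemma \ref{avoid}(i) to a truncated affine function of $\log|w-x_j|$, set equal to $0$ beyond $\xi$ in the first case. Its energy tends to $0$ with $r$, which proves the claim.

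Apply Theorem \ref{main1}, in the form proved above, at the other $m$ points. This gives $\PP[E\cap B_j]=o(r^{(m+1)\alpha})$. The lower bound of \cite[Section 4]{RZ2}, which allows boundary points, gives $\PP[E]\ge c_mr^{(m+1)\alpha}$. So we may assume that no $B_j$ occurs.

Then $\gamma$ never returns to one of the discs after visiting another. Moreover it visits them in increasing order. Indeed, suppose that $D_j$ is visited before $D_i$, with $i<j$. The curve up to its first visit to $D_j$, together with a vertical segment in $D_j$, separates $D_i$ from $\infty$. So after visiting $D_i$ the curve would have to return to $D_j$.

For $-1\le j\le m$ consider the segment from the first visit to $D_j$ to the last visit to $D_{j+1}$. It starts at $0$ if $j=-1$, and ends at $\infty$ if $j=m$. These segments cover $\gamma$. The frame of each one already implies $E$, so \eqref{resample} applies with $q=1$. The tips of each are joined by a path running close to the real interval between them. For $j=-1$ and $j=m$ this path avoids $B(3/2,1/4)$. By Lemma \ref{avoid}(i), these two segments meet $B(3/2,2h)$ with conditional probability at most $Ch^c$.

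Now let $0\le j<m$, and suppose that the $j$-th segment contains a point of $\gamma$ closest to $z$, at distance at most $h/2$. Then the segment meets $S=\lin B(z,\rho)\cap\Omega$, where $\rho=\min\{h/2,\dist(z,\omega)\}$. The set $S$ is connected and is determined by the frame. The path $\beta$ between the tips lies in $B(x_j,2/m)$. By Lemma \ref{top}(ii), a single component $\lambda$ of $\partial B(x_j,h/4)\cap\Omega$ separates $S$ from $\beta$. We have $d_\Omega(\lambda,\beta)\ge\frac1\pi\log(mh/8)$. So Lemma \ref{onept}(ii) bounds the conditional probability by $C(mh)^{-\alpha}$. Summing over $j$ gives \eqref{counter}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By \cite{LR}, almost surely
\[ \Cont_d(\gamma\cap B)\le\liminf_{r\to0}\ r^{d-2}\Area\{w\in B\cap\HH:\dist(w,\gamma)\le r\}.\]
Apply Theorem \ref{main2}(ii) with $F=(\lin\HH\sem B)\cup\{0\}$ and all radii equal to $r$. By \eqref{compare} we have $p_k\le(r/l_k)^{2-d}$. Fatou's lemma then gives
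\[ \EE[\Cont_d(\gamma\cap B)^n\mid\gamma\sem B]\le C^n\int_{(B\cap\HH)^n}\prod_{k=1}^nl_k^{d-2}\,dA(z_1)\cdots dA(z_n).\]
With $z_0=0$ we have
\[ l_k^{d-2}\le\dist(z_k,\partial B)^{d-2}+\Big(\min_{0\le j<k}|z_k-z_j|\Big)^{d-2}.\]
Since $d>1$, the integral of the first term over $z_k$ is at most $CR^d$. For the second term, split according to whether the minimum exceeds $t=R/\sqrt k$. Its integral is at most
\[ \pi R^2t^{d-2}+Ckt^d\le CR^dk^{1-d/2}.\]
Integrating over $z_n,\dots,z_1$ in this order gives the moment bound.

Let $X=R^{-d}\Cont_d(\gamma\cap B)$ and $q=2/(2-d)$. By Jensen's inequality, the moment bound gives $\EE[X^{qj}\mid\gamma\sem B]\le(Cj)^j$ for all $j\ge1$. Summing the exponential series proves the last assertion.
\end{proof}

\end{document}
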